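\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\tMod}{\widetilde{\mathrm{Mod}}{}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the rigidity of Fibonacci representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

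\begin{document}

\begin{abstract}
We give a short proof of Godfard's theorem that the Fibonacci representations of mapping class groups are locally rigid, for every genus and every coloring of the boundary. The proof is a single induction, whose step is a computation with $2\times2$ matrices. It needs neither Hodge theory, nor the rigidity of lattices, nor a prior irreducibility theorem.
\end{abstract}

\maketitle

\section{Introduction}

In genus at least $3$, the representations of mapping class groups produced by TQFTs are believed to have no deformations. For the Fibonacci representations, this is a theorem of P.~Godfard \cite{God23}.

In this paper we derive his theorem directly from the gluing rules of the TQFT and the classical relations between Dehn twists.

\subsection{The results}

Let $S_g^n$ be the compact connected oriented surface of genus $g$ with $n$ boundary components. Write $\Mod(S_g^n)$ for its mapping class group, the boundary being fixed pointwise. Write $\Mod^5(S_g^n)$ for the quotient by the fifth powers of all Dehn twists, boundary twists included. To each coloring $\underline{\lambda}\in\{0,2\}^n$ of the boundary, the $\SO$ TQFT of level $5$ attaches a \emph{Fibonacci representation}
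\[
\rho_{g,n}(\underline{\lambda}):\Mod(S_g^n)\longrightarrow \Mod^5(S_g^n)\longrightarrow \mathrm{PGL}_d(\C).
\]
As in \cite{God23}, a representation of a group $G$ in $\mathrm{PGL}_d(\C)$ is called \emph{locally rigid} if $\HH^1(G,\mathfrak{sl}_d(\C))=0$ for the adjoint action. For a representation in $\mathrm{GL}_d(\C)$, the condition is $\HH^1(G,\mathfrak{gl}_d(\C))=0$.

\begin{theorem*}[\textbf{\ref{thm:rigidity}}, Godfard]
For all $g$, $n$ and $\underline{\lambda}$, the representation $\rho_{g,n}(\underline{\lambda})$ of $\Mod^5(S_g^n)$ is locally rigid. If $g\geq3$, it is also locally rigid as a representation of $\Mod(S_g^n)$.
\end{theorem*}

We also prove the version for the linear representations of the central extensions, which is the form taken by \cite[Theorem 3.3]{God23}.

\subsection{Earlier proofs}

The proof in \cite{God23} combines a Mayer--Vietoris lemma for amalgams of curve stabilizers with separate arguments for a list of surfaces of genus at most $2$. It relies on the irreducibility of the representations, deduced from \cite{Rob,KS}. For $S_0^5$, it uses the complex hyperbolic uniformization of \cite{DM} and Weil's rigidity theorem \cite{Weil}.

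Godfard later found a quicker deduction \cite[Corollary 5.18]{God25}, the shortest known to us. It starts from a general result \cite[Theorem 5.14]{God25}, taken from the part of that paper where restriction to subsurfaces is studied by Hodge theory on compactified moduli spaces. It then uses the finiteness of $\Mod^5(S_1^1)$ and the rigidity of a representation of a triangle group.

We use none of these results, but we owe several ideas to \cite{God23}. These are the induction by cutting along curves, the use of finite order twists to discard off-diagonal blocks, and the pair formed by a nonseparating curve and the boundary of a handle, which appears there for $S_1^2$. The trace computation in Lemma~\ref{lem:main} is close to \cite[Lemma 7.3]{God23}. It is a form of the classical rigidity of rank $2$ local systems on the thrice-punctured sphere \cite{Katz}. Our contribution is to show that this one computation performs the whole induction, in every genus.

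\subsection{Outline of the proof}

Unless the representation has dimension at most $1$, we split off from the surface a one-holed torus or a four-holed sphere $X$. It contains two curves $a$ and $b$ meeting minimally. By induction, a cocycle $u$ can be made to vanish on the surface cut along $a$. As the twist $T_b$ commutes with the mapping classes supported outside $X$, the value $u(T_b)$ then reduces to a $2\times2$ matrix. Three trace conditions confine this matrix to a line, and that line is accounted for by a coboundary. In positive genus this finishes the proof. In genus $0$, the lantern relation deals with the remaining generators.

Section~\ref{sec:mf} lists what we use about the TQFT, and Section~\ref{sec:results} states the results. Section~\ref{sec:def} compares the different versions of rigidity. The $2\times2$ computation is in Section~\ref{sec:lemma} and the induction is in Section~\ref{sec:proof}.

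\section{Modular functors}\label{sec:mf}

\subsection{The Fibonacci modular functor}

A \emph{colored surface} is a compact oriented surface with a color, $0$ or $2$, on each boundary component. Colors that stay fixed are left out of the notation. By a curve we mean a simple closed curve. Given a curve $c$ in the interior of $S$, let $S_c$ be the surface cut along $c$. We write $(S_c,\mu)$ when both new boundary components have color $\mu$.

The $\SO$ modular functor of level $5$ assigns to $S$ a finite-dimensional complex vector space $\V(S)$, with a projective action of $\Mod(S)$. It is constructed in \cite{BHMV}; see \cite[Chapter V]{Tur} for the axioms. We need the following standard properties.

\begin{description}
\item[(D)] Let $S$ be a sphere with at most three holes. Then $\V(S)=0$ if exactly one boundary component has color $2$, and $\dim\V(S)=1$ otherwise.
\item[(G)] Disjoint unions go to tensor products, and for each curve $c$,
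\[
\V(S)=\V(S_c,0)\oplus\V(S_c,2).
\]
The group $\Mod(S_c)$ preserves both summands and acts on each through its own projective representation. Cuts along disjoint curves can be made in any order.
\item[(T)] There is a primitive fifth root of unity $\theta$ such that the twist $T_c$ is represented by the operator $t_c$ equal to $1$ on $\V(S_c,0)$ and to $\theta$ on $\V(S_c,2)$.
\end{description}

Any primitive fifth root is allowed, so all the embeddings of $\Q(\zeta_5)$ in $\C$ are covered. By \textbf{(D)} and \textbf{(G)}, capping off a boundary component of color $0$ does not change the dimension, and boundary twists act by scalars.

Put $M(S)=\End(\V(S))$, with $\Mod(S)$ acting by conjugation. This action is linear, and by \textbf{(T)} it factors through $\Mod^5(S)$. Superscripts denote invariants. Since $\theta\neq1$,
\begin{equation}\label{eq:blocks}
M(S)^{T_c}=M(S_c,0)\oplus M(S_c,2)
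\end{equation}
as $\Mod(S_c)$-modules.

If $S'$ is a subsurface of $S$, or is obtained from $S$ by cutting, there are natural maps $\Mod(S')\to\Mod(S)$ and $\Mod^5(S')\to\Mod^5(S)$. Restriction to $S'$ means pullback by these maps, which need not be injective.

\subsection{The central extensions}\label{sub:ext}

The projective action on $\V(S)$ comes from a linear action of the Maslov index extension $\tMod(S)$. This is a central extension of $\Mod(S)$ by an infinite cyclic group $\langle z\rangle$, where $z$ acts by a scalar. For $S=S_g^n$, it is pulled back from the closed surface $S_g$. For $g\geq3$, its class in $\HH^2(\Mod(S_g),\Z)\simeq\Z$ is four times a generator \cite{Mey}, \cite[\S1]{GM}.

The linear action factors through a quotient $\tMod^5(S)$, defined in \cite[\S2.1]{God23}. This quotient is a central extension of $\Mod^5(S)$ by the finite cyclic group generated by the image of $z$.

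\section{Main results}\label{sec:results}

The induction proves the following two statements together.

\begin{theorem}\label{thm:induction}
For every connected colored surface $S$:
\begin{enumerate}
\item[(a)] $M(S)^{\Mod(S)}=\C\,\id$;
\item[(b)] $\HH^1(\Mod^5(S),M(S))=0$.
\end{enumerate}
\end{theorem}

The rigidity theorem follows from it in all its forms.

\begin{theorem}\label{thm:rigidity}
Let $S=S_g^n$, with any coloring such that $d=\dim\V(S)>0$. The Fibonacci representations
\[
\Mod^5(S)\longrightarrow\mathrm{PGL}_d(\C)\quad\text{and}\quad\tMod^5(S)\longrightarrow\mathrm{GL}_d(\C)
\]
are locally rigid. If $g\geq3$, so are the corresponding representations of $\Mod(S)$ and $\tMod(S)$.
\end{theorem}

\section{Deformations}\label{sec:def}

Let a group $G$ act projectively on a finite-dimensional space $V$, and by conjugation on $M=\End(V)$. A \emph{cocycle} is a map $u:G\to M$ with $u(fh)=u(f)+f\cdot u(h)$. The \emph{coboundary} of $m\in M$ is the cocycle $\partial m(f)=f\cdot m-m$. The zeros of a cocycle form a subgroup of $G$.

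\begin{lemma}\label{lem:cocycles}
Let $u:G\to M$ be a cocycle.
\begin{enumerate}
\item[(i)] If $f$ and $h$ commute, then $f\cdot u(h)-u(h)=h\cdot u(f)-u(f)$. In particular, if $u(h)=0$, then $h$ fixes $u(f)$.
\item[(ii)] If $f$ has finite order, then $u(f)=\partial m(f)$ for some $m$. If moreover $f$ fixes $u(f)$, then $u(f)=0$.
\item[(iii)] If a subgroup $H$ fixes $m\in M$, then $f\mapsto\tr(m\,u(f))$ is a homomorphism $H\to\C$. In particular, it vanishes on the elements of $H$ of finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand $u(fh)=u(hf)$. For (ii), let $f^N=1$, so that $\sum_{k=0}^{N-1}f^k\cdot u(f)=u(f^N)=0$. This gives the second claim, and the first holds with $m=\frac1N\sum_{k=0}^{N-1}k\,f^k\cdot u(f)$. For (iii), note that $\tr(m\,(f\cdot x))=\tr(mx)$ for $f\in H$ and $x\in M$.
\end{proof}

The rest of this section deduces Theorem~\ref{thm:rigidity} from Theorem~\ref{thm:induction}, and is not used afterwards. The next proof is an infinitesimal form of the determinant argument showing that Dehn twists act quasi-unipotently; compare \cite[2.5]{AS} and \cite[Theorem 4.6]{God23}.

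\begin{prop}\label{prop:five}
If $S$ is connected of genus $g\geq3$, every cocycle $u:\Mod(S)\to M(S)$ factors through $\Mod^5(S)$.
\end{prop}

\begin{proof}
It suffices to show that $w=u(T_c^5)$ is zero for each curve $c$. The element $T_c^5$ acts trivially on $M(S)$ and commutes with $\Mod(S_c)$. By Lemma~\ref{lem:cocycles}(i), $\Mod(S_c)$ fixes $w$. By \eqref{eq:blocks} and Theorem~\ref{thm:induction}(a) for the components of $S_c$, $w$ is a linear combination of the projectors $p_0,p_2$ onto the two summands in \textbf{(G)}.

Some component $S'$ of $S_c$ has genus at least $2$. Its mapping class group has finite abelianization \cite[Theorem 5.1]{Kor}, and $T_c$ is one of its boundary twists. So the homomorphisms $f\mapsto\tr(p_\mu u(f))$ vanish on $\Mod(S')$. This gives $\tr(p_0w)=\tr(p_2w)=0$, hence $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Theorem~\ref{thm:induction}(b) and Proposition~\ref{prop:five} give the projective statements, because $\mathfrak{sl}_d(\C)$ is a direct summand of the module $M(S)=\mathfrak{gl}_d(\C)$.

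For the linear statements, let $u$ be a cocycle on the central extension. It is enough to show that $u(z)=0$, for then $u$ descends to $\Mod^5(S)$ or $\Mod(S)$. By Lemma~\ref{lem:cocycles}(i) and Theorem~\ref{thm:induction}(a), $u(z)$ is a scalar. So we need the homomorphism $h=\tr\circ\,u$ to vanish on $z$. This is clear for $\tMod^5(S)$, where $z$ has finite order.

Consider $\tMod(S)$ with $g\geq3$. If $S$ is closed and $h(z)\neq0$, the class of the extension vanishes in $\HH^2(\Mod(S_g),\C)$, contrary to \S\ref{sub:ext}. If $S$ has boundary, restrict $h$ to a subsurface $S_g^1$. By the Birman exact sequence \cite[\S4.2.5]{FM}, the kernel of $\tMod(S_g^1)\to\tMod(S_g)$ is the fundamental group of the unit tangent bundle $US_g$. On this kernel, $h$ is an $\mathrm{Sp}_{2g}(\Z)$-invariant element of $\HH^1(US_g,\C)=\HH^1(S_g,\C)$, so it is zero. Thus $h$ descends to $\tMod(S_g)$, and the closed case applies.
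\end{proof}

\section{The main Lemma}\label{sec:lemma}

\begin{definition}
A \emph{piece} is a surface $X$ with a distinguished boundary component $c$, of one of two types:
\begin{itemize}
\item a one-holed torus;
\item a four-holed sphere whose other three boundary components have color $2$.
\end{itemize}
We write $(X,\mu)$ when $c$ has color $\mu$. Two curves in $X$ are \emph{dual} if their geometric intersection number is $1$ in the torus case, and $2$ in the sphere case.
\end{definition}

Let $a$ and $b$ be dual. In the torus, the braid and chain relations \cite[\S\S3.5, 4.4]{FM} read
\begin{equation}\label{eq:torus}
T_aT_bT_a=T_bT_aT_b,\qquad (T_bT_a)^6=T_c.
\end{equation}
In the sphere, the lantern relation \cite[\S5.1]{FM} gives a third curve $b'$, dual to both, with
\begin{equation}\label{eq:lantern}
T_bT_aT_{b'}=\text{the product of the four boundary twists}.
\end{equation}
Boundary twists are central, so in both cases $T_bT_a$ has finite order in $\Mod^5(X)$.

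\begin{lemma}\label{lem:main}
Let $a$ and $b$ be dual curves in a piece $X$.
\begin{enumerate}
\item[(i)] One of the spaces $\V(X,0)$, $\V(X,2)$ is a line and the other is a plane. On the plane, $t_a$ and $t_b$ have no common eigenvector. In particular, they do not commute.
\item[(ii)] Let $u:\Mod^5(X)\to M(X,\mu)$ be a cocycle with $u(T_a)=0$. Then $u(T_b)$ is a multiple of $\partial t_a(T_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut along $a$ and give it the color $\nu$. The torus becomes a pair of pants colored $(\mu,\nu,\nu)$. The sphere becomes two pairs of pants, colored $(2,2,\nu)$ and $(\nu,2,\mu)$. By \textbf{(D)}, both values of $\nu$ contribute a line when $\mu=0$ for the torus, and when $\mu=2$ for the sphere. For the other value of $\mu$, only $\nu=2$ does. This gives the dimensions, and shows that $t_a$ has eigenvalues $1$ and $\theta$ on the plane. The same holds for $t_b$, and for $t_{b'}$ in the sphere case.

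Suppose that $t_a$ and $t_b$ preserve a line in the plane. Then so does the group generated by $T_a$, $T_b$ and the boundary twists. For $f$ in this group, let $\chi(f)$ be its eigenvalue on the line divided by its eigenvalue on the quotient. Scalar factors cancel, so $\chi$ is a well-defined character. It equals $1$ on boundary twists and $\theta^{\pm1}$ on each of $T_a$, $T_b$, $T_{b'}$. Now \eqref{eq:torus} gives $\chi(T_a)=\chi(T_b)$ and $\theta^{12}=1$, while \eqref{eq:lantern} gives $\theta^{\pm1\pm1\pm1}=1$. Both are impossible, as $\theta$ has order $5$.

(ii) Put $w=u(T_b)$. Since $u(T_a)=0$, we also have $w=u(T_bT_a)$. The elements $T_b$ and $T_bT_a$ have finite order. The first fixes $\id$ and $t_b$, and the second fixes $t_bt_a$. By Lemma~\ref{lem:cocycles}(iii),
\begin{equation}\label{eq:traces}
\tr(w)=\tr(t_b\,w)=\tr(t_bt_a\,w)=0.
\end{equation}
If $\V(X,\mu)$ is the line, then $w=0$. Suppose it is the plane. As $t_a$ and $t_b$ do not commute, $t_b^{-1}$, $\id$ and $t_a$ are linearly independent. Hence so are $\id$, $t_b$ and $t_bt_a$. The solutions of \eqref{eq:traces} therefore form a line in the $4$-dimensional space $M(X,\mu)$. The cocycle $\partial t_a$ also vanishes on $T_a$, so $\partial t_a(T_b)=t_bt_at_b^{-1}-t_a$ is a solution. It is nonzero, so it spans this line.
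\end{proof}

\section{Proof of Theorem \ref{thm:induction}}\label{sec:proof}

\begin{proof}
We argue by induction on $(g,n)$ in lexicographic order, for all colorings at once. Write $S=S_g^n$ and $M=M(S)$.

If $\dim\V(S)\leq1$, then (a) is clear and the action on $M$ is trivial. A cocycle is then a homomorphism, and it vanishes because $\Mod^5(S)$ is generated by twists, which have finite order. By \textbf{(D)}, this covers the surfaces of genus $0$ with at most three boundary components of color $2$. We exclude these from now on.

\medskip
\textbf{(1) Choice of curves.} We define a piece $X\subset S$, dual curves $a,b$ in $X$, and a connected surface $Z$ with $a$ in its boundary.

\emph{Suppose $g\geq1$.} The group $\Mod(S)$ is generated by the boundary twists and the twists about the Humphries curves, completed in the usual way when there is boundary \cite[\S4.4]{FM}. One curve $a$ of this system meets exactly one other curve $b$, and meets it once. Let $Z=S_a$. Then
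\begin{equation}\label{eq:gen}
\Mod(S)\text{ is generated by }T_b\text{ and the image of }\Mod(Z).
\end{equation}
Let $X$ be a regular neighborhood of $a\cup b$, and let $c=\partial X$.

\emph{Suppose $g=0$.} View $S$ as a disk with holes $1,\dots,n-1$, placed in this order at the vertices of a convex polygon. Arrange that the outer boundary and the holes $1$ and $2$ have color $2$. For a set $I$ of holes, let $c_I$ be the curve running around their convex hull. The group $\Mod(S)$ is generated by the boundary twists and by Artin's generators $T_{ij}$, the twists about the curves $c_{\{i,j\}}$ \cite[\S9.3]{FM}. Set
\[
a=c_{\{2,\dots,n-1\}},\qquad b=c_{\{1,2\}},\qquad c=c_{\{3,\dots,n-1\}},
\]
as in Figure~\ref{fig:curves}. Let $X$ be the part of $S$ outside $c$, and let $Z$ be the part inside $a$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\draw (2.6,0) ellipse (4.6 and 1.9);
\foreach \x in {0,1.5,3,5} {\draw[fill=gray!30] (\x,0) circle (0.17);}
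\node at (0,-0.42) {\scriptsize $1$};
\node at (1.5,-0.42) {\scriptsize $2$};
\node at (3,-0.42) {\scriptsize $3$};
\node at (4.9,-0.42) {\scriptsize $n-1$};
\node at (4,0) {$\cdots$};
\draw[blue] (0.75,-0.1) ellipse (1.35 and 0.75);
\node[blue] at (-0.4,0.65) {$b$};
\draw[red] (3.6,-0.05) ellipse (2.75 and 1.3);
\node[red] at (3.6,1.47) {$a$};
\draw[dashed] (4.1,-0.1) ellipse (1.7 and 0.8);
\node at (4.1,0.92) {$c$};
\end{tikzpicture}
\caption{The curves in genus $0$, with the holes drawn in a row.}
\label{fig:curves}
\end{figure}

In both cases, let $Y$ be the closure of $S\setminus X$. It is connected and contained in $Z$, and it may be a disk or an annulus. The induction hypothesis applies to $Y$ and $Z$, which have smaller genus if $g\geq1$ and fewer boundary components if $g=0$. By \textbf{(G)},
\begin{equation}\label{eq:dec}
\V(S)=\bigoplus_{\nu}\V(Z,\nu)=\bigoplus_{\mu}\V(X,\mu)\otimes\V(Y,\mu).
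\end{equation}
In genus $0$, the first equality omits the factor of the pair of pants outside $a$. Its colors are $(2,2,\nu)$, so this factor is a line for both values of $\nu$.

\medskip
\textbf{(2) Invariants.} The twist $T_a$ is a boundary twist of $Z$, and $T_c$ is a boundary twist of $Y$. So \eqref{eq:blocks}, \eqref{eq:dec} and statement (a) for $Z$ and $Y$ give
\begin{equation}\label{eq:inv}
M^{\Mod(Z)}=\C\,\id+\C\,t_a,\qquad
M^{\Mod(Y)}=\bigoplus_{\mu\,:\,\V(Y,\mu)\neq0}M(X,\mu)\otimes\id.
\end{equation}
If the plane of Lemma~\ref{lem:main}(i) contributes to \eqref{eq:dec}, then $T_b$ does not fix $t_a$. If it does not contribute, then $t_a$ is a scalar. Either way, an element of $\C\,\id+\C\,t_a$ fixed by $T_b$ is a scalar. This proves (a).

\medskip
\textbf{(3) Normalization on $Z$.} Let $u:\Mod^5(S)\to M$ be a cocycle. By Lemma~\ref{lem:cocycles}(ii), we can subtract a coboundary so that $u(T_a)=0$. As $T_a$ commutes with $\Mod^5(Z)$, Lemma~\ref{lem:cocycles}(i) shows that the restriction of $u$ to $Z$ takes values in
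\[
M^{T_a}=M(Z,0)\oplus M(Z,2).
\]
By (b) for $Z$, this restriction is a coboundary. After a second subtraction, $u$ vanishes on $\Mod^5(Z)$. In particular, it vanishes on $T_a$ and on $\Mod^5(Y)$.

\medskip
\textbf{(4) Normalization on $T_b$.} The groups $\Mod^5(X)$ and $\Mod^5(Y)$ commute. By Lemma~\ref{lem:cocycles}(i), the restriction of $u$ to $X$ takes values in $M^{\Mod(Y)}$. Apply Lemma~\ref{lem:main}(ii) to each summand in \eqref{eq:inv}. On the summand coming from the line, both $u(T_b)$ and $\partial t_a(T_b)$ are zero. So there is a single $\beta\in\C$ with
\[
u(T_b)=\beta\,\partial t_a(T_b).
\]
Replace $u$ by $u-\beta\,\partial t_a$. Since $\Mod(Z)$ fixes $t_a$, the new cocycle vanishes on both $\Mod^5(Z)$ and $T_b$. If $g\geq1$, it is zero by \eqref{eq:gen}, and (b) is proved.

\medskip
\textbf{(5) The remaining generators in genus $0$.} We know that $u$ vanishes on $T_{12}=T_b$, and on the $T_{ij}$ with $i,j\geq2$, which are supported in $Z$. It also vanishes on the boundary twists by Lemma~\ref{lem:cocycles}(ii), since these act trivially on $M$. Only the $T_{1j}$ with $j\geq3$ are left.

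Fix $j\geq3$. Let $e=c_{\{1,2,j\}}$, and let $X'$ be the four-holed sphere inside $e$. The lantern relation in $X'$ expresses $T_{1j}$ in terms of $T_{12}$, $T_{2j}$, $T_e$ and boundary twists of $S$. So it is enough to show that $w=u(T_e)$ is zero.

The twist $T_e$ commutes with $T_{12}$ and $T_{2j}$. By Lemma~\ref{lem:cocycles}(i), $w$ commutes with the corresponding operators $t_{12}$ and $t_{2j}$. We claim that $w$ commutes with $t_e$.
\begin{itemize}
\item Suppose hole $j$ has color $0$. It bounds a pair of pants with $b$ and $e$, and \textbf{(D)} forces these two curves to have the same color. Hence $t_e=t_{12}$.
\item Suppose hole $j$ has color $2$. Then $X'$ is a piece, in which $c_{\{1,2\}}$ and $c_{\{2,j\}}$ are dual. Regard $\V(S)$ as a module over the algebra generated by $t_{12}$ and $t_{2j}$. Its summand $\V(S_e,\mu)$ is a direct sum of copies of $\V(X',\mu)$. By Lemma~\ref{lem:main}(i), the two modules $\V(X',\mu)$ are simple and have different dimensions. Hence $w$ preserves both summands, and so commutes with $t_e$.
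\end{itemize}
Thus $T_e$ fixes $u(T_e)$, and $u(T_e)=0$ by Lemma~\ref{lem:cocycles}(ii). Now $u$ vanishes on all the generators, which proves (b).
\end{proof}

\begin{remark}
The argument is specific to level $5$, where a piece carries only one line and one plane. At prime levels $\ell>5$, rigidity already fails for $\Mod^\ell(S_0^4)$ \cite[\S1.1]{God23}. At those levels, closed surfaces of genus at least $7$ are treated by other methods in \cite{God25}.
\end{remark}

\end{document}
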